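\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dD}{\partial\mathbb{D}}
\newcommand{\ol}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\ze}{\zeta}
\newcommand{\de}{\delta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The Borg-Type Theorem for CMV Operators]{A Short Proof of the
Borg-Type Theorem and of the Weyl--Titchmarsh Formulas for CMV Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gesztesy and
Zinchenko that a reflectionless CMV operator whose spectrum is an arc has
geometric Verblunsky coefficients. Schwarz's lemma bounds the coefficients,
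and an explicit trial vector then determines them. No Green's functions,
spectral measures, or trace formulas enter the argument. We also give brief
derivations of the Green's function and the spectral representation of a
full-lattice CMV operator.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The purpose of this note is to give an elementary proof of the Borg-type
theorem for CMV operators stated by Gesztesy and Zinchenko in
\cite[Theorem 1.1]{GZa}, together with the Weyl--Titchmarsh theory needed to
formulate it. These five-diagonal unitary matrices are named after Cantero,
Moral, and Vel\'azquez \cite{CMV} and had appeared earlier in \cite{BE},
\cite{Wa}. Their role in the theory of orthogonal polynomials on the unit
circle is described in \cite{Si}.

Let $\al=\{\al_k\}_{k\in\Z}$ be a sequence in the open unit disk $\D$, and put
\begin{equation}
\rho_k=\sqrt{1-|\al_k|^2},\qquad
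\Theta_k=\begin{pmatrix}-\al_k&\rho_k\\ \rho_k&\ol{\al_k}\end{pmatrix},
\qquad k\in\Z.
\end{equation}
We let $\Theta_k$ act on the sites $\{k-1,k\}$. The CMV operator on
$\ell^2(\Z)$ is
\begin{equation}
U=VW,\qquad V=\bigoplus_{k\text{ even}}\Theta_k,\qquad
W=\bigoplus_{k\text{ odd}}\Theta_k .
\end{equation}
Both factors are unitary and equal to their transposes. For $z\neq0$ we write
the difference equation $Uu=zu$ as the system
\begin{equation}\label{sys}
Wu=zv,\qquad Vv=u
\end{equation}
for two arbitrary sequences $u,v$. As in \cite[Theorem 2.18]{GZa}, the
Weyl--Titchmarsh functions $M_\pm(z,k)$, $z\in\C\setminus(\dD\cup\{0\})$, are
the values of $M$ for which the solution with
\begin{equation}\label{init}
(u(k),v(k))=\begin{cases}(z(M+1),\,M-1),&k\text{ odd},\\
(M-1,\,M+1),&k\text{ even}\end{cases}
\end{equation}
is square summable near $\pm\infty$. Their existence and uniqueness are proved
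in Theorem \ref{tW}. The sequence $\al$ is \emph{reflectionless} if, for every
$k\in\Z$, the radial limits from inside $\D$ satisfy
\begin{equation}\label{refl}
M_+(\ze,k)=-\ol{M_-(\ze,k)}\quad\text{for Lebesgue a.e.\ }
\ze\in\sigma_{\rm ess}(U).
\end{equation}

\begin{theorem}[Gesztesy and Zinchenko]\label{tB}
Let $\al$ be reflectionless, and suppose that $\sigma(U)$ is the arc
$E=\{e^{i\theta}\,|\,\theta_0\le\theta\le\theta_1\}$, where
$\theta_0<\theta_1\le\theta_0+2\pi$. Then $\al_k=\al_0g^k$ for all $k\in\Z$,
with
\begin{equation}\label{g}
g=-e^{i(\theta_0+\theta_1)/2},\qquad
|\al_0|=\cos((\theta_1-\theta_0)/4).
\end{equation}
\end{theorem}

The periodic case with $E=\dD$ is due to Simon \cite[Sect.\ 11.14]{Si}. The
general case was proved in \cite[Theorem 5.3]{GZb} on the basis of \cite{GZa}.
There $M_\pm$ are constructed from half-lattice spectral measures and Laurent
polynomials of the first and second kind. The diagonal Green's function is
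expressed through $M_\pm$, the phase in its exponential Herglotz representation
is determined on $E$ and in the gap, and the result is inserted into trace
formulas. The matrix-valued extension \cite{Zi} uses the same method, and we
know of no other proof.

We replace this chain by two inequalities that point in opposite directions.
Put $\rho=\sin((\theta_1-\theta_0)/4)$. Condition \eqref{refl} and Schwarz's
lemma give $\rho_k\ge\rho$ for all $k$. The location of the spectrum gives
$\|U+gI\|\le2\rho$. But $V^*(U+gI)$ is tridiagonal, with off-diagonal entries of
modulus $\rho_k$ and diagonal entries of modulus $|\al_{k+1}-g\al_k|$. The two
inequalities therefore force $\rho_k=\rho$ and a zero diagonal.

The ingredients have precedents. Joining the two $m$-functions of a
reflectionless operator and composing with a conformal map is the method of
Hur, McBride, and Remling \cite{HMR}, who build on work of Marchenko. Closest
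to our first inequality are the bound of Remling and Zeng \cite{RZ} for Dirac
operators with one gap and the extremal property of reflectionless Jacobi
matrices in \cite{Re}. The second step is a variant of the fact that a discrete
Schr\"odinger operator on $\Z$ with spectrum in $[-2,2]$ is free. This is due to
Killip and Simon \cite{KS} and was proved with trial functions in \cite{DHKS}.
The tridiagonal form of $U-zI$ goes back to \cite{BE}, and Kr\"uger \cite{Kr}
used it to study Green's functions. What we add is the combination of these
ideas into a proof of Theorem \ref{tB}. No result of the papers just cited is
assumed.

Section \ref{s2} constructs $M_\pm$, and Section \ref{s3} proves Theorem
\ref{tB}. Section \ref{s4}, which is not needed for that proof, recovers the
principal full-lattice results of \cite[Sect.\ 3]{GZa}: the Green's function,
the $2\times2$ Weyl--Titchmarsh matrix, and the spectral representation.
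Appendix \ref{sA} proves a standard continuation lemma.

\section{Weyl--Titchmarsh Solutions on Half-Lattices}\label{s2}

In this section $\al\subset\D$ is arbitrary. Given $z\ne0$ and sequences $u,v$,
we introduce
\begin{equation}
(x_k,y_k)=\begin{cases}(zv(k),u(k)),&k\text{ odd},\\
(u(k),v(k)),&k\text{ even},\end{cases}
\qquad N_k=|y_k|^2-|x_k|^2.
\end{equation}
In these variables \eqref{init} says that $(x_k,y_k)$ is a nonzero multiple of
$(M-1,M+1)$, for either parity of $k$.

\begin{lemma}\label{lT}
Let $\lambda_k=1$ for odd $k$ and $\lambda_k=1/z$ for even $k$. Then
\eqref{sys} is equivalent to
\begin{equation}\label{rec}
\binom{x_k}{y_k}=\frac{\lambda_k}{\rho_k}
\begin{pmatrix}1&\ol{\al_k}\\ \al_k&1\end{pmatrix}
\binom{x_{k-1}}{zy_{k-1}},\qquad k\in\Z.
\end{equation}
In particular, a solution is determined by its value at one site, and this
value is arbitrary. Every solution satisfies
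\begin{equation}\label{flux}
N_{k-1}-N_k=(1-|z|^2)|v(k-1)|^2,\qquad k\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
For either parity, the block of \eqref{sys} on $\{k-1,k\}$ reads
\[
\Theta_k\binom{\lambda_kx_{k-1}}{y_k}=\binom{\lambda_kzy_{k-1}}{x_k}.
\]
Solving for $x_k,y_k$ gives \eqref{rec}. Taking norms gives
$N_k=|\lambda_k|^2(|zy_{k-1}|^2-|x_{k-1}|^2)$. Thus, with $u,v$ evaluated at
$k-1$, the pair $(N_{k-1},N_k)$ equals $(|v|^2-|u|^2,\,|zv|^2-|u|^2)$ for odd
$k$ and $(|u|^2-|zv|^2,\,|u|^2-|v|^2)$ for even $k$. This proves \eqref{flux}.
\end{proof}

The ratios $x_k/y_k$ and $y_k/x_k$ obey the recursions of Schur's algorithm
\cite{Sc}, which we solve next.

\begin{lemma}\label{lS}
There are analytic functions $f_k,h_k\colon\D\to\D$, $k\in\Z$, such that
\begin{equation}\label{schur}
f_{k-1}=z\,\frac{f_k-\ol{\al_k}}{1-\al_kf_k},\qquad
h_k=\frac{\al_k+zh_{k-1}}{1+\ol{\al_k}zh_{k-1}}.
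\end{equation}
In particular, $f_k(0)=0$ and $h_k(0)=\al_k$.
\end{lemma}

\begin{proof}
For $z\in\D$, both right-hand sides lie in $\D$ whenever $|f_k|\le1$ and
$|h_{k-1}|\le1$. Start from $f_n=0$ and $h_{-n}=0$, and iterate to the left and
to the right, respectively. By Montel's theorem and a diagonal argument, the
iterates converge locally uniformly, for every $k$, along a sequence
$n\to\infty$. The limits are bounded by $1$ and satisfy \eqref{schur}, so they
take values in $\D$.
\end{proof}

\begin{theorem}\label{tW}
Let $z\in\C\setminus(\dD\cup\{0\})$. The solutions of \eqref{sys} that are
square summable near $+\infty$ form a one-dimensional space, and likewise near
$-\infty$. The numbers $M_\pm(z,k)$ exist and are unique. They satisfy
\begin{equation}\label{M}
M_+(z,k)=\frac{1+f_k(z)}{1-f_k(z)},\qquad
M_-(z,k)=-\frac{1+h_k(z)}{1-h_k(z)},\qquad 0<|z|<1,
\end{equation}
and $M_\pm(1/\ol z,k)=-\ol{M_\pm(z,k)}$.
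\end{theorem}

\begin{proof}
Let $0<|z|<1$. By \eqref{rec} and \eqref{schur}, a solution with
$x_k=f_k(z)y_k$ at one site has this property at every site. Hence $N_k\ge0$
for all $k$, and summing \eqref{flux} shows that $v$, and with it $u=Vv$, is
square summable near $+\infty$. On the other hand, for any solution that is
square summable near $+\infty$, the numbers $N_k$ decrease to $0$, so
$N_0\geq0$. This excludes $(x_0,y_0)=(1,0)$. The space of such solutions is
therefore exactly the line $x_k=f_k(z)y_k$.

The same argument, with $N_k\le0$, identifies the solutions that are square
summable near $-\infty$ with the line $y_k=h_k(z)x_k$. Substituting $(M-1,M+1)$
for $(x_k,y_k)$ gives \eqref{M}.

Finally, $\ol V=V^{-1}$ and $\ol W=W^{-1}$. So $(u,v)$ solves \eqref{sys} at $z$
if and only if $(\ol v,\ol u)$ solves it at $1/\ol z$. This map sends the data
\eqref{init} to a nonzero multiple of the data with parameter $-\ol M$, which
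settles the case $|z|>1$.
\end{proof}

Square summable solutions for the Szeg\H{o} recursion were found by Golinskii
and Nevai \cite{GN}. Identity \eqref{flux} is a form of the summation formula
used for Weyl disks at the end of \cite[Sect.\ 2]{GZa}.

\section{The Borg-Type Theorem}\label{s3}

We now prove the two inequalities described in the introduction. The arc $E$
and its antipodal midpoint $g$ are as in Theorem \ref{tB}.

\begin{lemma}\label{l1}
Let $f,h\colon\D\to\D$ be analytic with $f(0)=0$, and suppose that their radial
limits satisfy $f=\ol h$ a.e.\ on $E$. Then
$|h(0)|\le\kappa:=\cos((\theta_1-\theta_0)/4)$.
\end{lemma}

\begin{proof}
The case $E=\dD$ follows by applying the result to subarcs and passing to the
limit, so let $0<\kappa<1$. After a rotation of the variable we may take $g=1$.
The closure of $\dD\setminus E$ is then
$\Gamma=\{e^{2it}\,|\,|t|\le\arcsin\kappa\}$. By Lemma \ref{lA}, the function
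equal to $f(z)$ for $|z|<1$ and to $\ol{h(1/\ol z)}$ for $1<|z|\le\infty$
extends to an analytic function $F$ on $(\C\cup\{\infty\})\setminus\Gamma$, with
$|F|\le1$.

The rational function
\begin{equation}
\varphi(w)=\frac{w(1-\kappa w)}{w-\kappa}
\end{equation}
omits $\Gamma$ on $\D$. Indeed, the substitution $w=ie^{it}s$ turns
$\varphi(w)=e^{2it}$ into $\kappa s^2+2s\sin t+\kappa=0$, and for
$|\sin t|\le\kappa$ both roots have modulus one. Thus $F\circ\varphi$ is
analytic in $\D$, is bounded by $1$, and vanishes at $0$. Since
$\varphi(\kappa)=\infty$, Schwarz's lemma gives
$|h(0)|=|F(\varphi(\kappa))|\le\kappa$.
\end{proof}

The operator
\begin{equation}\label{L}
L_z=V^*(U-zI)=W-zV^*
\end{equation}
is tridiagonal and equal to its transpose. Its entries are
\begin{equation}\label{Lent}
\big(L_z(k,k-1),\,L_z(k,k)\big)=\begin{cases}
(\rho_k,\ \ol{\al_k}+z\ol{\al_{k+1}}),&k\text{ odd},\\
(-z\rho_k,\ -\al_{k+1}-z\al_k),&k\text{ even}.\end{cases}
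\end{equation}

\begin{lemma}\label{l2}
Suppose that $\rho_k\ge\rho>0$ for all $k\in\Z$ and that $\|U+gI\|\le2\rho$.
Then $\rho_n=\rho$ and $\al_{n+1}=g\al_n$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Put $L=L_{-g}$, so that $\|L\|\le2\rho$. Fix $n\in\Z$ and $0<r<1$. Let
$\gamma=g$ if $n$ is odd and $\gamma=\ol g$ if $n$ is even, and define
\[
\psi(n+2j)=\gamma^jr^{|j|},\qquad\psi(n+2j+1)=0,\qquad j\in\Z.
\]
By \eqref{Lent}, $|(L\psi)(n)|=|\al_{n+1}-g\al_n|$. If $k-n$ is odd, the two
terms of $(L\psi)(k)$ have the same argument, so
$|(L\psi)(k)|=\rho_k|\psi(k-1)|+\rho_{k+1}|\psi(k+1)|$. Hence
\begin{align*}
|(L\psi)(n\pm(2j+1))|&\ge\rho(1+r)r^j,\qquad j\ge0,\\
|(L\psi)(n-1)|&\ge\rho(1+r)+(\rho_n-\rho).
\end{align*}
Summing squares, we obtain
\[
|\al_{n+1}-g\al_n|^2+(\rho_n-\rho)^2+2\rho^2\frac{(1+r)^2}{1-r^2}
\le\|L\psi\|^2\le4\rho^2\|\psi\|^2=4\rho^2\frac{1+r^2}{1-r^2}.
\]
Therefore $|\al_{n+1}-g\al_n|^2+(\rho_n-\rho)^2\le2\rho^2(1-r)/(1+r)$. Now let
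$r\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Since $E$ has no isolated points, $\sigma_{\rm ess}(U)=E$. By \eqref{M},
$f_k=(M_+-1)/(M_++1)$ and $h_k=(M_-+1)/(M_--1)$, so \eqref{refl} gives
$f_k=\ol{h_k}$ a.e.\ on $E$. Lemmas \ref{lS} and \ref{l1} yield
$|\al_k|\le\kappa$, that is,
\[
\rho_k\ge\rho:=\sin((\theta_1-\theta_0)/4),\qquad k\in\Z.
\]
As $U$ is normal and $-g$ is the midpoint of $E$, we also have
$\|U+gI\|=\max_{\ze\in E}|\ze+g|=2\rho$. By Lemma \ref{l2}, $|\al_k|=\kappa$ and
$\al_{k+1}=g\al_k$ for all $k\in\Z$.
\end{proof}

\section{Weyl--Titchmarsh Theory on $\Z$}\label{s4}

We return to an arbitrary sequence $\al\subset\D$ and prove Lemmas 3.1, 3.2,
3.4 and Corollary 3.5 of \cite{GZa}. The tridiagonal form \eqref{L} reduces them
to familiar arguments for Jacobi matrices.

Fix $k_0\in\Z$. Write $M_\pm=M_\pm(z,k_0)$ and $\Delta=M_+-M_-$. By Theorem
\ref{tW}, the real parts of $M_+$ and $M_-$ have opposite signs, so
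$\Delta\neq0$. Let $(u_\pm,v_\pm)$ be the solutions with data \eqref{init} at
$k_0$ and $M=M_\pm$. Put $\tilde u_\pm=u_\pm/z$ if $k_0$ is odd and
$\tilde u_\pm=u_\pm$ if $k_0$ is even.

\begin{theorem}\label{tG}
For $z\in\C\setminus(\dD\cup\{0\})$ and $k,k'\in\Z$,
\begin{equation}\label{G}
(U-zI)^{-1}(k,k')=\frac{-1}{2z\Delta}\begin{cases}
\tilde u_-(k)v_+(k'),&k<k'\text{ or }k=k'\text{ odd},\\
\tilde u_+(k)v_-(k'),&k>k'\text{ or }k=k'\text{ even}.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Since $L_zu_\pm=0$ and $L_z^\top=L_z$, the Wronskian
\[
\omega=L_z(j,j+1)\,[u_-(j)u_+(j+1)-u_+(j)u_-(j+1)]
\]
does not depend on $j$. By \eqref{sys}, $\rho_{j+1}u(j+1)$ equals
$\al_{j+1}u(j)+zv(j)$ for even $j$ and $\ol{\al_{j+1}}u(j)+v(j)$ for odd $j$.
Hence $\omega=(-1)^jz\,(u_-v_+-u_+v_-)(j)$. Evaluating at $j=k_0$ gives
$\omega=-2z^2\Delta$ for odd $k_0$ and $\omega=-2z\Delta$ for even $k_0$.

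Let $G$ equal $u_-(k)u_+/\omega$ on $[k,\infty)$ and $u_+(k)u_-/\omega$ on
$(-\infty,k]$. Then $G\in\ell^2(\Z)$, and $L_zG$ is the standard basis vector
$\de_k$. Because $U^\top-zI=L_zV$, the $k$th row of $(U-zI)^{-1}$ is $V^*G$. The
block of $V^*$ containing $k'$ lies in $[k,\infty)$ in the first case of
\eqref{G} and in $(-\infty,k]$ in the second. Now use $V^*u_\pm=v_\pm$.
\end{proof}

Let $\mathcal M(z)$ and $d\Omega$ be the compressions to the sites
$\{k_0-1,k_0\}$ of $(U+zI)(U-zI)^{-1}$ and of the spectral measure of $U$,
respectively.

\begin{corollary}
Let $a=1+\al_{k_0}$ and $b=1-\al_{k_0}$. For even $k_0$,
\begin{equation}
\mathcal M(z)=\begin{pmatrix}
1+\dfrac{(\ol a-\ol bM_+)(a+bM_-)}{\rho_{k_0}^2\Delta}&
-\dfrac{(1+M_+)(a+bM_-)}{\rho_{k_0}\Delta}\\[4mm]
-\dfrac{(1-M_+)(\ol a-\ol bM_-)}{\rho_{k_0}\Delta}&
\dfrac{1-M_+M_-}{\Delta}\end{pmatrix}.
\end{equation}
For odd $k_0$, $\mathcal M(z)$ is the transpose of this matrix.
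\end{corollary}

\begin{proof}
For even $k_0$, \eqref{init} and \eqref{rec} show that $(\tilde u_\pm,v_\pm)$
equals $(M_\pm-1,M_\pm+1)$ at $k_0$ and
$\rho_{k_0}^{-1}(a+bM_\pm,\ol bM_\pm-\ol a)$ at $k_0-1$. For odd $k_0$ the two
components are interchanged. Insert these values into \eqref{G} and use
$(U+zI)(U-zI)^{-1}=I+2z(U-zI)^{-1}$. The value at $z=0$ follows by continuity.
\end{proof}

Let $P(z,\cdot)$ and $R(z,\cdot)$ be the $\C^2$-valued solutions of the
three-term recursions $(W-zV^*)P=0$ and $(V-zW^*)R=0$ that equal $(1,0)^\top$ at
$k_0-1$ and $(0,1)^\top$ at $k_0$. Equivalently, $UP=zP$ and $U^\top R=zR$ with
these initial values. The outer coefficients of the recursions are nonzero
multiples of $1$ or $z$, so $P(\cdot,k)$ and $R(\cdot,k)$ are Laurent
polynomials. They are the ones in \cite[Lemma 3.4]{GZa}.

\begin{theorem}
The families $\{R(\cdot,k)\}_{k\in\Z}$ and $\{P(\cdot,k)\}_{k\in\Z}$ are
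orthonormal bases of $L^2(\dD;d\Omega)$ and $L^2(\dD;d\Omega^\top)$,
respectively. In these bases, multiplication by $\ze$ has the matrices $U$ and
$U^\top$. In particular,
$\sigma(U)=\sigma(U^\top)=\supp(d\Omega)=\supp(\tr d\Omega)$.
\end{theorem}

\begin{proof}
By the spectral theorem, the map
\[
J(F_0,F_1)^\top=F_0(U)\de_{k_0-1}+F_1(U)\de_{k_0},
\]
defined at first for bounded Borel functions, extends to an isometry of
$L^2(\dD;d\Omega)$ into $\ell^2(\Z)$ with $J(\ze F)=UJF$. Applying $J$ to the
recursion for $R$ shows that the vectors $e_j=JR(\cdot,j)$ satisfy
\[
\sum_{|j-k|\le1}[V(k,j)I-W^*(k,j)U]\,e_j=0,\qquad k\in\Z.
\]
So do the vectors $\de_j$, for which the sum is $V\de_k-UW^*\de_k=0$. The outer
coefficients are invertible, and $e_j=\de_j$ for $j=k_0-1,k_0$. Hence
$e_j=\de_j$ for all $j$. Thus $J$ is unitary, which proves the claims about $R$.

Interchanging $V$ and $W$ replaces $R$ by $P$ and $U$ by $U^\top$. A comparison
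of moments shows that it replaces $d\Omega$ by $d\Omega^\top$. The last
assertion follows from $0\le d\Omega\le(\tr d\Omega)I$.
\end{proof}

The identity $e_j=\de_j$ is also the key step in \cite{GZa}. Defining $J$ on the
function space makes their separate proof of completeness unnecessary.

\appendix
\section{Continuation of Schur Functions Across an Arc}\label{sA}

The following fact is classical; compare \cite[Lemma 10.11.17]{Si}.

\begin{lemma}\label{lA}
Let $f,h\colon\D\to\D$ be analytic, with radial limits satisfying $f=\ol h$
a.e.\ on an open arc $A\subsetneq\dD$. Put $F(z)=f(z)$ for $|z|<1$ and
$F(z)=\ol{h(1/\ol z)}$ for $1<|z|\le\infty$. Then $F$ extends analytically
across $A$, and $|F|\le1$.
\end{lemma}

\begin{proof}
Let $B$ be an open arc with closure in $A$, let
$S=\{s\ze\,|\,1/2<s<2,\ \ze\in B\}$, and fix $z\in S\setminus\dD$. For $r<1$
close to $1$, integrate $F(w)/(w-z)$ around $S\cap\{|w|<r\}$ and around
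$S\cap\{|w|>1/r\}$, and add. By Cauchy's formula the sum is $2\pi iF(z)$.

The arcs of radii $r$ and $1/r$ have opposite orientations, and
$F(r\ze)=f(r\ze)$ and $F(\ze/r)=\ol{h(r\ze)}$ have the same limit for a.e.\
$\ze\in B$. By dominated convergence, the contributions of these two arcs cancel
as $r\uparrow1$. Thus
\[
F(z)=\frac1{2\pi i}\oint_{\partial S}\frac{F(w)}{w-z}\,dw .
\]
The right-hand side is analytic in all of $S$. The bound $|F|\le1$ extends to
$A$ by continuity.
\end{proof}

\end{document}
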